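\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\cut}[1]{\mathbb E\left[\left\langle #1\right\rangle_\epsilon\right]}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{Variable-length compression allowing errors:\\ the constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the minimum average length of variable-length compression with error probability $\epsilon$, up to a term that vanishes with the blocklength $k$. In the almost lossless case the result covers every memoryless source whose information has positive variance and a finite third moment; the best earlier expansion for $\epsilon>0$ had an $O(1)$ remainder. For a unit-variance Gaussian source reproduced within mean-square error $d$, the minimum is
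$$(1-\epsilon)kR(d)-\sqrt{k\mathcal V(d)}\,\varphi(q)+\frac{1-\epsilon}{2}\log_2\frac{\pi k\,d(1-d)}{e^{1+2\gamma}}+\frac{\log_2e}{6}\,q\varphi(q)+o(1),$$
where $q=Q^{-1}(\epsilon)$, $\varphi$ is the standard Gaussian density and $\gamma$ is Euler's constant. The converse rests on a geometric theorem: on a high-dimensional sphere, $M$ caps of small measure $p$ cover a fraction at most $1-e^{-Mp}+o(1)$, the fraction covered by random caps. This settles the partial covering question that goes back to Erd\H{o}s, Few and Rogers. For lossy compression on finite alphabets we find the logarithmic term.
\end{abstract}

\section{Introduction and summary of results}

Suppose that a random object $S$ is to be described by a finite binary string $W$ of length $\ell(W)$. The string may be empty, no prefix condition is imposed, and the description may fail with probability $\epsilon$.

\begin{defn}[$(L,d,\epsilon)$ code \cite{KPV}]
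Given a distortion measure $\mathsf d$, a possibly randomized encoder $P_{W|S}$ and decoder $P_{Z|W}$ form an $(L,d,\epsilon)$ code if
\begin{equation}
\Prob{\mathsf d(S,Z)>d}\le\epsilon,\qquad \E{\ell(W)}\le L .
\end{equation}
The infimum of such $L$ is $L^\star_S(d,\epsilon)$. When the failure event is $\{S\ne Z\}$ we write $L_S^\star(\epsilon)$.
\end{defn}

Throughout, $\log$ is binary and $0\le\epsilon<1$ is fixed. The variable $U$ is standard Gaussian, with density $\varphi$ and cdf $\Phi=1-Q$. We put $q=Q^{-1}(\epsilon)$; at $\epsilon=0$ this means $q=\infty$ and $\varphi(q)=q\varphi(q)=0$.

For a discrete memoryless source, let $H$, $V$ and $\mu_3$ be the mean, variance and third central moment of the information $\imath(\mathsf S)=-\log P_{\mathsf S}(\mathsf S)$. Refining the first-order result of Koga and Yamamoto \cite{KY}, Kostina, Polyanskiy and Verd\'u \cite{KPV} proved under a third moment condition that
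\begin{equation}\label{eq:kpv}
L^\star_{S^k}(\epsilon)=(1-\epsilon)kH-\sqrt{kV}\,\varphi(q)+O(\log k).
\end{equation}
Sakai, Yavas and Tan \cite{SYT} showed, under an exponential moment condition, that the remainder is $-\frac{1-\epsilon}2\log k+O(1)$. Constant terms have been studied at $\epsilon=0$ by Szpankowski \cite{Sz} and by Szpankowski and Verd\'u \cite{SV}, and for fixed-length codes by Strassen \cite{Str}.

The lossy counterpart of \eqref{eq:kpv} in \cite{KPV} has the rate-distortion function $R(d)$ and the rate-dispersion function $\mathcal V(d)$ in place of $H$ and $V$. Its remainder lies between $-2\log k+O(1)$ and $\frac32\log k+O(1)$. Logarithmic terms were recently found in two neighboring problems. For the fixed-length problem of \cite{KV} the term is $\frac12\log k+O(1)$, by Tan \cite{Tan} for finite alphabets and by the bounds of Mahmood \cite{Mah} for the Gaussian source. Fan \cite{Fan} treated prefix codes at $\epsilon=0$, also up to $O(1)$. We know of no earlier determination of the constant term for the Gaussian source, at either fixed or variable length.

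Section \ref{sec:lossless} reduces the remainder in \eqref{eq:kpv} to $o(1)$ under the moment condition of \cite{KPV}. If $\imath(\mathsf S)$ is non-lattice, the result is
\begin{equation}\label{eq:intro}
L^\star_{S^k}(\epsilon)=(1-\epsilon)kH-\sqrt{kV}\,\varphi(q)-\frac{1-\epsilon}2\log\frac{4\pi ekV}{\log^2e}+\Big(\frac{\log e}2-\frac{\mu_3}{6V}\Big)q\varphi(q)+o(1).
\end{equation}
Lattice sources are covered as well, as are the two other quantities in \cite[Theorem 4]{KPV}.

Section \ref{sec:lossy} reaches the same precision for the Gaussian source, at both variable and fixed length. Here the optimal code is unknown. The obstacle is that the distortion balls of a random code overlap, which costs about $0.61$ bit relative to the union bound. We prove that no code can recover any part of this loss.

In geometric terms, the question is how much of the sphere in $\mathbb R^k$ can be covered by $M$ caps of measure $1/M$. Random caps cover about $1-e^{-1}$. Erd\H{o}s, Few and Rogers \cite{EFR} gave an upper bound of about $0.92$ for large $k$ and $M\to\infty$. Hoehner and Kur \cite{HK} obtained $1-e^{-1}+o(1)$ for antipodal configurations with $\ln M=o(\sqrt k)$, and asked whether these two restrictions can be removed. For $M\le k+1$ the regular simplex is optimal \cite{JLTW}. Source coding needs arbitrary configurations of exponentially many caps, and Theorem \ref{thm:caps} removes both restrictions.

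Finally, we use estimates from \cite{Tan,Fan} to show that on finite alphabets the lossy remainder is $\frac{1-\epsilon}2\log k+O(1)$. We do not determine the constant in that case.

\section{Almost lossless variable length compression}\label{sec:lossless}

\subsection{Optimal code}

The $\epsilon$-cutoff $\langle X\rangle_\epsilon$ of \cite{KPV} replaces the largest values of $X$, of total probability $\epsilon$, by zero. Its mean is
\begin{equation}\label{eq:cut}
\cut{X}=\min\big\{\E{\chi X}\colon 0\le\chi\le1,\ \E{\chi}=1-\epsilon\big\}.
\end{equation}
The minimum is attained by a function $\chi_X$ of $X$ that equals $1$ below the $(1-\epsilon)$-quantile and $0$ above it. For integrable $X$ and $\epsilon>0$ we also have
\begin{equation}\label{eq:dual}
\cut X=\max_t\big\{\E{\min(X,t)}-\epsilon t\big\},
\end{equation}
with the maximum at that quantile.

Given a list of reproductions $z_1,z_2,\ldots$, let $N=\inf\{m\colon\mathsf d(S,z_m)\le d\}$ be the index of the first match. The description of optimal codes in \cite{KPV} amounts to
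\begin{equation}\label{eq:oneshot}
L_S^\star(d,\epsilon)=\inf_{z_1,z_2,\ldots}\cut{\lfloor\log N\rfloor}.
\end{equation}
To see this, note that the $m$th shortest string has length $\lfloor\log m\rfloor$. Sending the $N$th string with probability $\chi$, and the empty string otherwise, achieves the right side. Conversely, the decoder may be taken deterministic, so it is a list. If $\chi$ is the probability of success given $S$, then $\E\chi\ge1-\epsilon$ and $\E{\ell(W)}\ge\E{\chi\lfloor\log N\rfloor}$.

In the lossless case the best list arranges the outcomes by decreasing probability, and $N$ is the rank of $S$.

\subsection{Asymptotics for memoryless sources}

Let $T_k$ be a sum of $k$ independent copies of a variable $X$ with mean $\mu$, variance $V>0$, finite third absolute moment, and third central moment $\mu_3$. Write
\begin{equation}\label{eq:G}
U_k=\frac{T_k-k\mu}{\sqrt{kV}},\qquad
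\mathcal G_k=(1-\epsilon)k\mu-\sqrt{kV}\,\varphi(q)-\frac{\mu_3}{6V}\,q\varphi(q).
\end{equation}
We call $X$ lattice with span $h$ if $h$ is the largest number such that $X\in x_0+h\mathbb Z$ a.s.\ for some $x_0$. Let $\psi(x)=\frac12-(x-\lfloor x\rfloor)$.

For $X=\imath(\mathsf S)$, define $\Xi=\log e$ in the non-lattice case. In the lattice case let $\Xi$ be uniform on $\big[\frac h{2^h-1},\frac h{1-2^{-h}}\big]$. Accordingly,
\begin{equation}
\E{\log\Xi}=\log\log e\qquad\text{or}\qquad \E{\log\Xi}=\log\frac h{e(1-2^{-h})}+\frac h{2^h-1}.
\end{equation}

\begin{thm}[Constant term, almost lossless compression]\label{thm:lossless}
Let the source be memoryless on a finite or countable alphabet. Assume that $X=\imath(\mathsf S)$ has positive variance and a finite third moment. Then
\begin{equation}\label{eq:lossless}
L^\star_{S^k}(\epsilon)=\mathcal G_k+(1-\epsilon)\Big(\E{\log\Xi}-\frac12\log(4\pi ekV)\Big)+\frac{\log e}2\,q\varphi(q)+\omega_k+o(1).
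\end{equation}
Here $\omega_k=0$ unless $X$ is lattice with rational span. If the span has denominator $b$ in lowest terms, then
\begin{equation}
\omega_k=\frac1b\,\E{\psi\Big(bkx_0+b\log\frac{\Xi\,\varphi(U)}{\sqrt{kV}}\Big)1\{U\le q\}},
\end{equation}
with $\Xi$ independent of $U$. Moreover, the cutoff of the information $T_k=\sum_i\imath(S_i)$ and Erokhin's function $\mathbb H(S^k,\epsilon)=\min\{I(S^k;Z^k)\colon\Prob{S^k\ne Z^k}\le\epsilon\}$ satisfy
\begin{equation}\label{eq:erokhin}
\cut{T_k}=\mathcal G_k+o(1),\qquad \mathbb H(S^k,\epsilon)=\mathcal G_k+(1-\epsilon)\log(1-\epsilon)+o(1).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:oneshot} and Lemma \ref{lem:rank} below, \eqref{eq:lossless} is Lemma \ref{lem:floor} with $a_k=-\frac12\log(2\pi kV)$ and $B=\log\Xi$. The first part of \eqref{eq:erokhin} is Lemma \ref{lem:cut} with $D_k=0$.

The second part is trivial at $\epsilon=0$. For $\epsilon>0$ and large $k$, Erokhin's parametric solution (\cite{Ero}; see \cite[Section II-B]{KPV}) reads
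\begin{equation}
\mathbb H(S^k,\epsilon)=\E{\min(T_k,t)}-\epsilon t+(1-\epsilon)\log(1-\epsilon),
\end{equation}
where $t$ solves $\Prob{T_k>t}+(n(t)-1)2^{-t}=\epsilon$ and $n(t)$ is the number of sequences with information at most $t$. By Lemma \ref{lem:rank}, $\epsilon-O(k^{-1/2})\le\Prob{T_k>t}\le\epsilon$. The central limit theorem then places $t$ within $o(\sqrt k)$ of the $(1-\epsilon)$-quantile of $T_k$. Between these two points the function maximized in \eqref{eq:dual} has slope $O(k^{-1/2})$. Its value at $t$ is therefore $\cut{T_k}+o(1)$.
\end{proof}

The first two lemmas hold for any $X$ as in \eqref{eq:G}, and are used again in Section \ref{sec:lossy}.

\begin{lemma}\label{lem:cut}
If the sequence $D_k$ is uniformly integrable, then $\cut{T_k+D_k}$ and $\E{\chi_{T_k}(T_k+D_k)}$ both equal
$\mathcal G_k+\E{D_k1\{U_k\le q\}}+o(1)$.
\end{lemma}

\begin{lemma}\label{lem:floor}
Let $J_k=T_k+a_k-\frac12U_k^2\log e+B+\Delta_k$. Assume that $a_k$ is deterministic, that $B$ is independent of $T_k$ with a fixed integrable law, and that $\E{|\Delta_k|}\to0$. Then $\cut{\lfloor J_k\rfloor}$ and $\E{\chi_{T_k}\lfloor J_k\rfloor}$ both equal
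\begin{equation}\label{eq:floor}
\mathcal G_k+(1-\epsilon)\Big(a_k+\E B-\frac12\log(2e)\Big)+\frac{\log e}2\,q\varphi(q)+\omega_k+o(1).
\end{equation}
Here $\omega_k=0$ unless $X$ has rational span. If the span has denominator $b$ in lowest terms, then
$\omega_k=\frac1b\E{\psi\big(b(kx_0+a_k-\frac12U^2\log e+B)\big)1\{U\le q\}}$, with $B$ independent of $U$.
\end{lemma}

\begin{lemma}\label{lem:rank}
In the setting of Theorem \ref{thm:lossless}, $n(t)=O(2^t/\sqrt k)$ uniformly in $t$. The rank of $S^k$ can be represented as
\begin{equation}
\log N=T_k-\tfrac12\log(2\pi kV)-\tfrac12U_k^2\log e+\log\Xi+\Delta_k,
\end{equation}
with $\Xi$ independent of $T_k$ and $\E{|\Delta_k|}\to0$.
\end{lemma}

\begin{proof}[Proofs]
Appendices \ref{app:cut} and \ref{app:rank}.
\end{proof}

\subsection{Discussion}

The excluded case $V=0$ is the equiprobable source, for which $N$ is uniform and \eqref{eq:oneshot} is already explicit. For $V>0$, Theorem \ref{thm:lossless} separates three quantities that share the expansion \eqref{eq:kpv}: only the operational one has a logarithmic term.

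At $\epsilon=0$, \eqref{eq:intro} equals $kH-\frac12\log(2\pi ekV)+c+o(1)$ with $c=\log\log e-\frac12\approx0.029$. The formula quoted in \cite{KPV} from \cite{SV} corresponds to $c=-1$, but a negative $c$ is impossible. Indeed, the optimal length $\ell$ satisfies $kH\le\E\ell+H(\ell)$ and $H(\ell)\le\frac12\log\big(2\pi e(\mathrm{Var}[\ell]+\frac1{12})\big)$, and $\mathrm{Var}[\ell]\sim kV$ by the tail bounds in Appendix \ref{app:rank}.

\section{Lossy variable-length compression}\label{sec:lossy}

\subsection{Partial coverings of the sphere}

Give the unit sphere of $\mathbb R^k$ its uniform probability measure. Let $\nu_k(M,p)$ be the largest measure of a union of $M$ caps, each of measure $p$.

\begin{thm}[Random caps are asymptotically optimal]\label{thm:caps}
As $k\to\infty$ and $p\to0$, at any relative speed,
\begin{equation}
\sup_{M\ge1}\big|\nu_k(M,p)-(1-e^{-Mp})\big|\to0 .
\end{equation}
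\end{thm}

The proof uses a one-sided version of \v{S}id\'ak's inequality \cite{Sid}, valid for arbitrary correlations.

\begin{lemma}\label{lem:sidak}
For each $0<\eta<1$ there is a $t_0$, depending only on $\eta$, with the following property. If $G_1,\ldots,G_M$ are jointly Gaussian with zero means and unit variances, and $t_1,\ldots,t_M\ge t_0$, then
\begin{equation}
\Prob{G_i\le t_i\text{ for all }i}\ge e^{-(1+\eta)\sum_iQ(t_i)}.
\end{equation}
\end{lemma}

\begin{proof}
Appendix \ref{app:sidak}.
\end{proof}

For equal thresholds a sharp bound is due to Mulgund \cite{Mul2}, but we need unequal ones. Our proof of the lemma is related to three earlier ideas: replacing symmetry by a condition on barycenters \cite{SW,NT}, centering a truncated Gaussian by an exponential tilt \cite{Mul1}, and moving one threshold at a time \cite{ACS}.

When $M$ is exponential in $k$, one cannot replace the sphere by a Gaussian vector as in \cite{HK}. The fluctuation of the radius would change the measure of a cap by a factor $e^{\Theta(\sqrt k)}$. We instead move a uniform point by a short Gaussian step in its tangent space. The step is short enough to leave the radius nearly deterministic, yet long enough that, given the starting point, each single cap is unlikely to be hit.

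We first record two facts about caps. Let $n=k-1\ge2$. The cap $\{u\colon\langle u,v\rangle\ge c\}$ has measure $\Omega(c)=\int_c^1f$, where $f(x)=C_k(1-x^2)^{n/2-1}$ and $C_k\sim\sqrt{k/2\pi}$. For $0<c<1$,
\begin{equation}\label{eq:mills}
\kappa\le\bar\kappa\le\kappa+1,\qquad\text{where}\quad\kappa=\frac{nc^2}{1-c^2},\quad\bar\kappa=\frac{cf(c)}{\Omega(c)}.
\end{equation}
The left inequality follows by inserting the factor $x/c\ge1$ into the integral. For the right one, the function $g(c)=cf(c)/(\kappa+1)$ vanishes at $c=1$ and satisfies
$-g'(c)=f(c)\big(1-\frac{2(1-c^2)}{(1+(n-1)c^2)^2}\big)\le f(c)$.
Second, $\Omega$ is log-concave because $f$ is. With $\Omega=0$ on $[1,\infty)$, the tangent line at $c$ gives
\begin{equation}\label{eq:tangent}
\Omega(cx)\le\Omega(c)\,e^{\bar\kappa(1-x)},\qquad x>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
Independent uniform centers cover $1-(1-p)^M\ge1-e^{-Mp}$ on average. For the upper bound, take any sequence of configurations with $k\to\infty$ and $p\to0$. We may assume that $Mp$ is bounded, since the claim is trivial along subsequences with $Mp\to\infty$.

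Let the centers be $v_1,\ldots,v_M$ and write $p=\Omega(c)$. A coordinate of a uniform point, multiplied by $\sqrt k$, is asymptotically Gaussian. Hence $c\sqrt k\to\infty$ and $\kappa\to\infty$. Put
\begin{equation}
\tau=\min(\kappa,n)^{1/5},\qquad\beta^2=\frac\tau{n\kappa},\qquad r^2=1+\beta^2(n-n^{3/4}).
\end{equation}
Then $\tau\to\infty$, $r-1\sim\tau/(2\kappa)$, and $c^2r^2\le c^2+(1-c^2)\tau/n<1$.

Let $u$ be uniform on the sphere, let $\xi$ be standard Gaussian in $u^\perp$, and let $y=u+\beta\xi$. The law of $y$ is rotation invariant, so $y/|y|$ is uniform and independent of $|y|^2=1+\beta^2|\xi|^2$. Since $|\xi|^2$ is chi-square with $n$ degrees of freedom, $\Prob{|y|\le r}\to0$. Define the events
\begin{equation}
\mathcal H_i=\{\langle y,v_i\rangle>cr\}.
\end{equation}
If $|y|>r$ and no $\mathcal H_i$ occurs, then $y/|y|$ lies in no cap. So it suffices to prove
\begin{equation}\label{eq:goal}
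\Prob{\text{no }\mathcal H_i\text{ occurs}}\ge e^{-Mp}-o(1).
\end{equation}

We first bound the probability of a single event. With $\theta=\bar\kappa\beta^2/(2r^2)=O(\tau/n)$,
\begin{align}
\Prob{\mathcal H_i}=\E{\Omega(cr/|y|)}&\le p\,\E{e^{\bar\kappa(1-r/|y|)}}\label{eq:h1}\\
&\le p\,\E{e^{\theta(|\xi|^2-n+n^{3/4})}}\label{eq:h2}\\
&=p\,e^{\theta n^{3/4}+O(n\theta^2)}=p(1+o(1)),\label{eq:h3}
\end{align}
where
\begin{itemize}
\item \eqref{eq:h1} is by \eqref{eq:tangent};
\item \eqref{eq:h2} applies $1-1/x\le\ln x\le(x^2-1)/2$ to $x=|y|/r$;
\item \eqref{eq:h3} uses $\E{e^{\theta|\xi|^2}}=(1-2\theta)^{-n/2}$ and $\tau\le n^{1/5}$.
\end{itemize}

Next we condition on $u$. Let $\alpha_i=\langle u,v_i\rangle$. Given $u$, we have $\mathcal H_i=\{G_i>t_i\}$, where
\begin{equation}
G_i=\frac{\langle\xi,v_i\rangle}{\sqrt{1-\alpha_i^2}},\qquad t_i=\frac{cr-\alpha_i}{\beta\sqrt{1-\alpha_i^2}},
\end{equation}
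and the $G_i$ are jointly Gaussian with zero means and unit variances. Let $\mathcal A$ be the event that $\alpha_i\le c(1+r)/2$ for all $i$. By \eqref{eq:tangent} and the union bound,
\begin{equation}
\Prob{\mathcal A^c}\le Mp\,e^{-\bar\kappa(r-1)/2}\to0 .
\end{equation}
Because $cr<1$, $t_i$ is a decreasing function of $\alpha_i$. So on $\mathcal A$, for every $i$,
\begin{equation}
t_i\ge\frac{c(r-1)}{2\beta\sqrt{1-c^2}}=\frac{\kappa(r-1)}{2\sqrt\tau}\sim\frac{\sqrt\tau}4\to\infty .
\end{equation}
For any fixed $\eta$, Lemma \ref{lem:sidak} therefore eventually applies on $\mathcal A$. Using Jensen's inequality and $\E{Q(t_i)}=\Prob{\mathcal H_i}$, we obtain
\begin{equation}
\Prob{\text{no }\mathcal H_i\text{ occurs}}\ge\E{e^{-(1+\eta)\sum_iQ(t_i)}}-\Prob{\mathcal A^c}\ge e^{-(1+\eta)\sum_i\Prob{\mathcal H_i}}-o(1).
\end{equation}
Inserting \eqref{eq:h3} and letting $\eta\to0$ proves \eqref{eq:goal}.
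\end{proof}

\subsection{Asymptotics for the Gaussian source}

Let $S_i\sim\mathcal N(0,1)$ be independent, let $\mathsf d(s^k,z^k)=\frac1k|s^k-z^k|^2$, and let $0<d<1$. For variance $\sigma^2$, replace $d$ by $d/\sigma^2$. We use the notation \eqref{eq:G} with $X$ equal to the $\mathsf d$-tilted information $R(d)+\frac12(\mathsf S^2-1)\log e$ \cite{KV}. Its moments are
\begin{equation}\label{eq:moments}
\mu=R(d)=\tfrac12\log\tfrac1d,\qquad V=\mathcal V(d)=\tfrac12\log^2e,\qquad\mu_3=\log^3e .
\end{equation}
Let $M^\star(k,d,\epsilon)$ be the smallest size of a fixed-length code with excess-distortion probability at most $\epsilon$.

\begin{thm}[Constant term, Gaussian source]\label{thm:gauss}
For $0\le\epsilon<1$,
\begin{equation}\label{eq:gauss}
L^\star_{S^k}(d,\epsilon)=(1-\epsilon)kR(d)-\sqrt{k\mathcal V(d)}\,\varphi(q)+\frac{1-\epsilon}2\log\frac{\pi k\,d(1-d)}{e^{1+2\gamma}}+\frac{\log e}6\,q\varphi(q)+o(1),
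\end{equation}
where $\gamma$ is Euler's constant. For $0<\epsilon<1$,
\begin{equation}\label{eq:fixed}
\log M^\star(k,d,\epsilon)=kR(d)+\sqrt{k\mathcal V(d)}\,q+\frac12\log\big(2\pi k\,d(1-d)\big)-\Big(\gamma+\frac{q^2+2}6\Big)\log e+o(1).
\end{equation}
\end{thm}

To prove this, put
\begin{equation}
a_k=\tfrac12\log\big(2\pi k\,d(1-d)\big),\qquad Y_k=T_k+a_k-\tfrac12U_k^2\log e,\qquad\mathcal T=\{|U_k|\le\ln k\}.
\end{equation}
The next lemma says that the best achievable law for $2^{-Y_k}N$ is asymptotically exponential. Part (a) is where Theorem \ref{thm:caps} enters.

\begin{lemma}\label{lem:index}
Fix $0<\delta<1$. For all large $k$ the following hold.

(a) Every list satisfies, on $\mathcal T$ and for all $x>0$,
\begin{equation}\label{eq:lower}
\Prob{N\le x2^{Y_k}\mid T_k}\le\min\{2x,\ 1-e^{-x}+\delta,\ 1\}.
\end{equation}

(b) There is a random list, independent of the source, with $\E{\log^2N}=O(k^3)$, such that on $\mathcal T$ and for $\delta\le x\le k$,
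\begin{equation}\label{eq:upper}
\Prob{N>x2^{Y_k}\mid T_k}\le e^{-(1-\delta)(x-\delta)}.
\end{equation}
\end{lemma}

\begin{proof}
Appendix \ref{app:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $A^-$ have the right side of \eqref{eq:lower} as its cdf. Let $A^+=\delta+\mathsf E/(1-\delta)$, where $\mathsf E$ is exponential with unit mean. By monotone convergence,
\begin{equation}\label{eq:euler}
\lim_{\delta\downarrow0}\E{\log A^\pm}=\E{\log\mathsf E}=-\gamma\log e .
\end{equation}
Coupling conditional quantiles given $T_k$, we can realize $A^\pm$ independently of $T_k$ so that
\begin{itemize}
\item for any given list, $N\ge A^-2^{Y_k}$ on $\mathcal T$;
\item for the random list, $N\le A^+2^{Y_k}$ on $\mathcal T\cap\{A^+\le k\}$.
\end{itemize}
By the Chernoff bound, the excluded events have probability smaller than any power of $k$. The variables $Y_k$, $\log A^\pm$ and, for the random list, $\log N$ have polynomially bounded second moments. By the Cauchy--Schwarz inequality their contributions on the excluded events are $o(1)$. Thus \eqref{eq:cut} and \eqref{eq:oneshot} give
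\begin{equation}
\cut{\lfloor Y_k+\log A^-\rfloor}-o(1)\le L^\star_{S^k}(d,\epsilon)\le\E{\chi_{T_k}\lfloor Y_k+\log A^+\rfloor}+o(1).
\end{equation}
On the right we used the same weight $\chi_{T_k}$ for every realization of the list and then averaged over lists. Apply Lemma \ref{lem:floor} to both sides with $B=\log A^\pm$ and $\omega_k=0$. Letting $\delta\downarrow0$ and substituting \eqref{eq:moments} and \eqref{eq:euler} yields \eqref{eq:gauss}.

For \eqref{eq:fixed}, note that $M^\star$ is the least $M$ for which some list has $\Prob{N\le M}\ge1-\epsilon$. Let $y_k=kR(d)+\sqrt{kV}q+a_k-\frac{q^2+2}6\log e$. On $\mathcal T$, $Y_k$ is increasing in $U_k$, and for fixed $x$ the condition $Y_k\le y_k+x$ becomes
\[
U_k\le q+\frac{x+\frac13(q^2-1)\log e+o(1)}{\sqrt{kV}} .
\]
The Edgeworth expansion \cite{Pet} gives $\Prob{U_k\le u}=\Phi(u)-\frac{\log e}{3\sqrt{kV}}(u^2-1)\varphi(u)+o(k^{-1/2})$ uniformly in $u$. Hence
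\begin{equation}
\Prob{Y_k\le y_k+x,\ \mathcal T}=1-\epsilon+\frac{\varphi(q)\,x+o(1)}{\sqrt{kV}} .
\end{equation}
The left side is $O(k^{-1/2})$-Lipschitz in $x$, because the densities of $U_k$ are uniformly bounded for $k\ge2$. By dominated convergence we may replace $x$ by $x-\log A^\pm$ and average. The two couplings then place every limit point of $\log M^\star-y_k$ between $\E{\log A^-}$ and $\E{\log A^+}$, and \eqref{eq:euler} completes the proof.
\end{proof}

The union bound alone would replace $\mathsf E$ by a variable uniform on $[0,1]$, and hence $\gamma$ by $1$. Theorem \ref{thm:caps} closes the resulting gap of $(1-\epsilon)(1-\gamma)\log e\approx0.61(1-\epsilon)$ bit in \eqref{eq:gauss}.

\subsection{Asymptotics for finite alphabets}

\begin{thm}[Logarithmic term, finite alphabets]\label{thm:finite}
Consider a memoryless source with finite source and reproduction alphabets and a finite, separable distortion measure with $\min_z\mathsf d(s,z)=0$ for every $s$. If $0<d<d_{\max}=\min_z\E{\mathsf d(\mathsf S,z)}$, then
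\begin{equation}
L^\star_{S^k}(d,\epsilon)=(1-\epsilon)kR(d)-\sqrt{k\mathcal V(d)}\,\varphi(q)+\frac{1-\epsilon}2\log k+O(1).
\end{equation}
\end{thm}

\begin{proof}
Appendix \ref{app:finite}.
\end{proof}

The logarithmic term has the opposite sign to the one in \eqref{eq:intro}. The tangent step behind Theorem \ref{thm:caps} is not available on a finite alphabet, and the constant term there remains open.

\appendices

\section{Proofs of Lemmas \ref{lem:cut} and \ref{lem:floor}}\label{app:cut}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
The case $\epsilon=0$ is trivial, so let $\epsilon>0$. Let $f_k$ be the characteristic function of $U_k$ and let $s=\mu_3V^{-3/2}$. We claim that
\begin{equation}\label{eq:cf}
\int_0^\infty\Big|\sqrt k\big(f_k(t)-e^{-t^2/2}\big)-\frac s6(it)^3e^{-t^2/2}\Big|\frac{dt}{t^2}\to0 .
\end{equation}
The integrand tends to zero pointwise by Taylor's theorem. There are constants $c,C>0$ such that $\sqrt k\,|f_k(t)-e^{-t^2/2}|\le Ct^3e^{-t^2/3}$ for $0\le t\le c\sqrt k$ \cite[Chapter 5]{Pet}, so dominated convergence handles that range. For $t>c\sqrt k$ the Gaussian terms are negligible, and the remaining term equals $\int_c^\infty|f_1(u)|^ku^{-2}du$. This tends to zero because $|f_1|<1$ outside a countable set, whether or not $X$ is lattice.

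Now use the identities
\[
\E{|U_k-x|}=\frac2\pi\int_0^\infty\frac{1-\mathrm{Re}\big(e^{-itx}f_k(t)\big)}{t^2}\,dt,\qquad\int_0^\infty t\sin(tx)e^{-t^2/2}dt=\pi x\varphi(x),
\]
and $2\min(u,x)=u+x-|u-x|$. With \eqref{eq:cf} they give, uniformly in $x$,
\begin{equation}
\E{\min(U_k,x)}=\E{\min(U,x)}-\frac s{6\sqrt k}\,x\varphi(x)+o(k^{-1/2}).
\end{equation}
The function $\E{\min(U,x)}-\epsilon x$ has maximum $-\varphi(q)$, attained at $q$. The corresponding maximizer for $U_k$ is a quantile, which tends to $q$. Evaluating at these two points in \eqref{eq:dual} gives $\cut{U_k}=-\varphi(q)-\frac s{6\sqrt k}q\varphi(q)+o(k^{-1/2})$, that is, $\cut{T_k}=\mathcal G_k+o(1)$.

Finally, let $\chi=\chi_{T_k}$ and $\chi'=\chi_{T_k+D_k}$. By \eqref{eq:cut},
\begin{equation}
\cut{T_k}+\E{\chi'D_k}\le\cut{T_k+D_k}\le\E{\chi(T_k+D_k)}=\cut{T_k}+\E{\chi D_k}.
\end{equation}
Since $D_k/\sqrt k\to0$ in probability, both $T_k$ and $T_k+D_k$ have $(1-\epsilon)$-quantile $k\mu+\sqrt{kV}(q+o(1))$. So $\chi-1\{U_k\le q\}$ and $\chi'-1\{U_k\le q\}$ tend to zero in probability. Uniform integrability of $D_k$ finishes the proof.
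\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Write $\lfloor J_k\rfloor=J_k-\frac12+\psi(J_k)$. The sequence $U_k^2$ is uniformly integrable, and hence so is $D_k=\lfloor J_k\rfloor-T_k-a_k$. Also $\E{U^21\{U\le q\}}=1-\epsilon-q\varphi(q)$. By Lemma \ref{lem:cut}, it remains to show that
\begin{equation}\label{eq:saw}
\E{\psi(J_k)1\{U_k\le q\}}=\omega_k+o(1).
\end{equation}

Let $\rho_k=T_k-kx_0\bmod1$, with $x_0=0$ in the non-lattice case. If $m$ is an integer with $|\E{e^{2\pi imX}}|<1$, then $\E{e^{2\pi im\rho_k+itU_k}}\to0$ for every $t$. This covers all $m\ne0$ unless the span is rational. In that case it covers all $m$ not divisible by $b$, while $e^{2\pi ib\rho_k}=1$. Hence $(U_k,\rho_k,B)$ converges in law to an independent triple $(U,\rho,B)$. Here $\rho$ is uniform on $\mathbb R/\mathbb Z$ or on its subgroup of order $b$, and accordingly $\E{\psi(\rho+x)}$ equals $0$ or $\frac1b\psi(bx)$.

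Take any subsequence along which $kx_0+a_k$ converges modulo $1$, say to $a$. Along it, $J_k\bmod1$ converges jointly with $U_k$ to $\rho+a-\frac12U^2\log e+B\bmod1$, which has no atoms. Averaging over $\rho$ shows that the left side of \eqref{eq:saw} and $\omega_k$ have the same limit. Every subsequence has a further subsequence of this kind, so \eqref{eq:saw} follows.
\end{proof}

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}

We have $n(t)=\E{2^{T_k}1\{T_k\le t\}}$, the change of measure that underlies Strassen's analysis \cite{Str}. The Berry--Esseen theorem gives $\Prob{t-1<T_k\le t}\le C/\sqrt k$ for all $t$. Summing over unit intervals,
\begin{equation}\label{eq:count}
n(t)\le2C\,2^t/\sqrt k .
\end{equation}

Put $u=(t-kH)/\sqrt{kV}$. The local limit theorem states that
\[
\sqrt{kV}\,\Prob{t-l<T_k\le t}=l\varphi(u)+o(1)
\]
uniformly in $t$. It holds for each fixed $l>0$ in the non-lattice case \cite{Sto}, and for $l=h$ in the lattice case \cite{GK}. We sum it against the weight $2^{T_k-t}$, control the tail of the sum by \eqref{eq:count}, and let $l\to0$ in the non-lattice case. Writing $n(t-)$ for the count with strict inequality, we get
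\begin{equation}
\sqrt{kV}\,2^{-t}\big(n(t-),\,n(t)\big)=\varphi(u)\,(\lambda_-,\lambda_+)+o(1)
\end{equation}
uniformly over the values $t$ of $T_k$. Here $\lambda_\pm=\log e$ in the non-lattice case, and $(\lambda_-,\lambda_+)=\big(\frac h{2^h-1},\frac h{1-2^{-h}}\big)$ in the lattice case.

Given $T_k=t$, the rank is uniform on the integers in $(n(t-),n(t)]$. We may therefore write $N=\lceil(1-\Theta)n(T_k-)+\Theta n(T_k)\rceil$, with $\Theta$ uniform on $(0,1)$ and independent of $T_k$. Take $\Xi=(1-\Theta)\lambda_-+\Theta\lambda_+$. Since $U_k$ is tight, $\Delta_k\to0$ in probability.

It remains to show that $K_k=\log N-T_k+\frac12\log k$ is uniformly integrable. It is bounded above by \eqref{eq:count}. For $x>0$, cover the range $|T_k-kH|\le2^{x/3}\sqrt k$ by $O(2^{x/3}\sqrt k)$ intervals $(t-1,t]$. In each of them, at most $2^{t-x}/\sqrt k$ sequences have $K_k<-x$, and each such sequence has probability at most $2^{1-t}$. Using Chebyshev's inequality outside that range, we obtain
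\begin{equation}\label{eq:tail}
\Prob{K_k<-x}=O(2^{-2x/3})
\end{equation}
uniformly in $k$, as required.

\section{Proof of Lemma \ref{lem:sidak}}\label{app:sidak}

Since $t\varphi(t)\to0$, we can choose $t_0$ so that
\begin{equation}\label{eq:t0}
\frac{\varphi(t-2\varphi(t))}{\Phi(t-2\varphi(t))}<(1+\eta)\varphi(t)\qquad\text{for all }t\ge t_0 .
\end{equation}
By continuity we may assume that the covariance matrix $\Sigma$ of $G$ is nonsingular. For $\mathbf t\in[t_0,\infty]^M$ let
\begin{equation}
F(\mathbf t)=\Prob{G\le\mathbf t},\qquad\Psi(\mathbf t)=\ln F(\mathbf t)+(1+\eta)\sum_iQ(t_i),
\end{equation}
where $G\le\mathbf t$ is meant coordinatewise. We prove $\Psi\ge0$ by induction on $M$, the case $M=0$ being trivial. The function $\Psi$ is continuous on a compact set. By the induction hypothesis it is nonnegative wherever some coordinate is infinite. It thus suffices to show that at every finite $\mathbf t$ some partial derivative of $\Psi$ is negative, because then no finite point is a minimizer.

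Let $\mathbf m=\E{G\mid G\le\mathbf t}$, and let $\phi_\Sigma$ be the density of $G$. Then
\begin{equation}
\nabla F(\mathbf t)=\int_{\mathbf x\le\mathbf t}\nabla\phi_\Sigma(\mathbf x)\,d\mathbf x=-F(\mathbf t)\,\Sigma^{-1}\mathbf m ,
\end{equation}
so $\langle\mathbf m,\nabla F\rangle\le0$. All partial derivatives of $F$ are positive. Hence $m_j\le0$ for some $j$.

Let $w$ be the density on $(-\infty,t_j]$ of $G_j$ given $G\le\mathbf t$:
\[
w(x)=\varphi(x)\,\Prob{G_i\le t_i\text{ for all }i\ne j\mid G_j=x}/F(\mathbf t).
\]
Its mean is $m_j$, and $w(t_j)=\partial_j\ln F$. The ratio $w/\varphi$ is a marginal of a log-concave function, so it is log-concave by Pr\'ekopa's theorem \cite{Pre}. Compare $w$ with the density
\[
w_0(x)=\frac{\varphi(x-a)}{\Phi(t_j-a)},\qquad x\le t_j,\qquad a=2\varphi(t_j).
\]
The mean of $w_0$ is $a-w_0(t_j)$, which is positive by \eqref{eq:t0}. The ratio $w/w_0$ is log-concave.

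Suppose that $w(t_j)>w_0(t_j)$. Then $\{w>w_0\}$ is an interval with right endpoint $t_j$. Its left endpoint $x_*$ is finite, since both densities have mass one. Therefore $\int(x-x_*)(w-w_0)\,dx\ge0$, so $m_j$ is at least the mean of $w_0$. This contradicts $m_j\le0$. We conclude that
\[
\partial_j\ln F=w(t_j)\le w_0(t_j)<(1+\eta)\varphi(t_j),
\]
which says that $\partial_j\Psi<0$.

\section{Proof of Lemma \ref{lem:index}}\label{app:index}

All estimates below are uniform on $\mathcal T$. Given $T_k$, the source is uniform on the sphere of radius $r$, where $r^2=k+\sqrt{2k}\,U_k$. Put $r_*=\sqrt{r^2-kd}$ and $c=r_*/r$, so that $c^2\to1-d$. The zero codeword matches no point of this sphere. A codeword of norm $\varrho>0$ matches a cap of measure
\begin{equation}\label{eq:cap}
\Omega\Big(\frac{r_*^2+\varrho^2}{2r\varrho}\Big)=\Omega\Big(c+\frac{(\varrho-r_*)^2}{2r\varrho}\Big)\le\Omega(c).
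\end{equation}
By \eqref{eq:mills}, uniformly for $x$ in compact subsets of $(0,1)$,
\begin{equation}\label{eq:capasym}
\Omega(x)=(1+o(1))\frac{(1-x^2)^{k/2}}{\sqrt{2\pi k\,x^2(1-x^2)}} .
\end{equation}
Since $1-c^2=kd/r^2$, expanding $\log(1+\sqrt{2/k}\,U_k)$ to second order gives
\begin{equation}\label{eq:Y}
-\log\Omega(c)=\frac k2\log\frac{r^2}{kd}+a_k+o(1)=Y_k+o(1).
\end{equation}

To prove (a), enlarge the caps of the first $M=\lfloor x2^{Y_k}\rfloor$ codewords to measure $p=\Omega(c)$. Then $p\to0$ and $Mp\le(1+o(1))x$. The union bound gives the bound $2x$. Theorem \ref{thm:caps} gives the bound $1-e^{-x}+o(1)$, uniformly in $x$ and in the list.

To prove (b), fill the positions $m=1,4,9,\ldots$ with the points of $2\sqrt d\,\mathbb Z^k$, in order of nondecreasing maximum norm. Rounding each source coordinate produces a match, so $N\le(2+\|S^k\|_\infty/\sqrt d)^{2k}$. This gives the moment bound.

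At every other position $m$, draw an independent codeword uniformly from the sphere of radius
\begin{equation}
\varrho_m=\sqrt{kd\,(m^{2/k}-1)} .
\end{equation}
If $2^{Y_k}/k\le m\le k2^{Y_k}$, then \eqref{eq:Y} gives $kd\,m^{2/k}=r^2+O(\log k)$. Hence $\varrho_m-r_*=O(k^{-1/2}\log k)$, and the argument of $\Omega$ in \eqref{eq:cap} is $c+O(k^{-2}\log^2k)$. By \eqref{eq:capasym} and symmetry, given $S^k$ these codewords match independently, each with probability at least $(1-\delta)2^{-Y_k}$. For $\delta\le x\le k$, the number of them with $m\le x2^{Y_k}$ is at least
\[
(x-1/k)2^{Y_k}-1-\sqrt{k2^{Y_k}}\ge(x-\delta)2^{Y_k}.
\]
This proves \eqref{eq:upper}.

\section{Proof of Theorem \ref{thm:finite}}\label{app:finite}

The estimates \eqref{eq:ball} and \eqref{eq:twodim} below are not new. The first goes back to Yang and Zhang \cite{YZ}, and the second is the key step of Tan \cite{Tan} and Fan \cite{Fan}. We derive them in the form needed here.

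Assume that $P_{\mathsf S}$ has full support. Let $\mathsf Z^\star$ achieve $R(d)>0$, let $\lambda=-R'(d)>0$, and put
\[
\jmath(s)=-\log\E{2^{\lambda(d-\mathsf d(s,\mathsf Z^\star))}},\qquad\Gamma(s,z)=2^{\jmath(s)+\lambda(d-\mathsf d(s,z))}.
\]
We use the following standard facts \cite{Csi,KV}. The variable $\jmath(\mathsf S)$ has mean $R(d)$ and variance $\mathcal V(d)$. The optimal test channel is $P_{\mathsf Z^\star}(z)\Gamma(s,z)$, and its mean distortion is $d$. For every $z$, $\E{\Gamma(\mathsf S,z)}\le1$.

Let $T_k=\sum_i\jmath(S_i)$. By Lemma \ref{lem:cut}, or trivially if $\mathcal V(d)=0$, it suffices to show that
\[
L^\star_{S^k}(d,\epsilon)=\cut{T_k}+\tfrac{1-\epsilon}2\log k+O(1).
\]

\emph{Achievability.} Let $\hat P$ be the type of $S^k$, and let $\Lambda(\theta)=\sum_s\hat P(s)\log\E{2^{\theta(d-\mathsf d(s,\mathsf Z^\star))}}$, so that $k\Lambda(\lambda)=-T_k$. When $\hat P=P_{\mathsf S}$ we have $\Lambda'(\lambda)=0$, and $\Lambda''(\lambda)>0$ because otherwise the test channel would not depend on $s$. So for $\hat P$ in a fixed neighborhood of $P_{\mathsf S}$, the minimizer $\hat\theta$ of $\Lambda$ is near $\lambda$ and $\Lambda(\hat\theta)\ge\Lambda(\lambda)-O(|\hat P-P_{\mathsf S}|^2)$.

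Tilt the product law $P_{\mathsf Z^\star}^k$ by $\hat\theta$. The total distortion then has mean $kd$ and variance $\Theta(k)$. By the Berry--Esseen theorem, for a large constant $C$ it lies in $[kd-C,kd]$ with probability at least $k^{-1/2}$. Undoing the tilt, the probability $p(S^k)$ that a codeword drawn from $P_{\mathsf Z^\star}^k$ matches $S^k$ satisfies
\begin{equation}\label{eq:ball}
-\log p(S^k)\le T_k+\tfrac12\log k+O\big(1+k|\hat P-P_{\mathsf S}|^2\big).
\end{equation}
Put independent such codewords at the odd positions of the list, and enumerate all reproduction words at the even positions. Then $\log N=O(k)$ always, and $\E{\log N\mid S^k}\le1-\log p(S^k)$ by Jensen's inequality. Types outside the neighborhood have exponentially small probability. Averaging \eqref{eq:ball} with the weight $\chi_{T_k}$ gives the upper bound.

\emph{Converse.} Let $g_k=k$ if $\mathcal V(d)>0$, and $g_k=\sqrt k$ otherwise. We claim that there are $\delta,C>0$ such that, for all $z^k$ and $|t-kR(d)|\le\delta k$,
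\begin{equation}\label{eq:twodim}
\Prob{\mathsf d(S^k,z^k)\le d,\ t\le T_k<t+1}\le C2^{-t}/g_k .
\end{equation}
If not, there is a sequence with $k\to\infty$ and $t/k\to R(d)$ along which $2^tg_k$ times the left side diverges, and the type of $z^k$ converges to some $\pi$.

Suppose first that $\mathsf d(s,z)=\alpha\jmath(s)+c(z)$ for some $\alpha$ and $c(\cdot)$, all $s$, and all $z$ in the support of $\pi$. Then $t\le T_k<t+1$ forces $\mathsf d(S^k,z^k)=\mathbb E_{P_{\mathsf S}\times\pi}[\mathsf d]+o(1)\ge d_{\max}-o(1)$. The event in \eqref{eq:twodim} is eventually empty, a contradiction.

Otherwise, consider the vectors $\big(\jmath(s)-\jmath(s'),\,\mathsf d(s,\zeta)-\mathsf d(s',\zeta)\big)$ with $\pi(\zeta)>0$. If $\mathcal V(d)>0$ they span $\mathbb R^2$. Choose two independent ones, arising from $(s_j,s_j',\zeta_j)$ for $j=1,2$, and disjoint sets $I_j$ of $\Theta(k)$ positions at which $z^k$ equals $\zeta_j$. Let $\tilde P$ be the product law whose $i$th factor is proportional to $P_{\mathsf S}(\cdot)\Gamma(\cdot,z_i)$.

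Under $\tilde P$, reveal all source letters except those in $I_j$ that lie in $\{s_j,s'_j\}$. Except with exponentially small probability, $\Theta(k)$ letters stay hidden in each $I_j$. The pair $(T_k,k\,\mathsf d(S^k,z^k))$ is then a translate of a fixed invertible linear image of two independent binomial variables. So every unit square has $\tilde P$-probability $O(1/k)$. If $\mathcal V(d)=0$, one nonzero vector gives $O(1/\sqrt k)$ in the same way. Since
\[
P_{S^k}\le\tilde P\cdot2^{-T_k-\lambda k(d-\mathsf d(S^k,z^k))},
\]
summing a geometric series over unit squares bounds the left side of \eqref{eq:twodim} by $O(2^{-t}/g_k)$. This contradiction proves the claim.

Now take any list and let $K_k=\log N-T_k-\frac12\log k$. By \eqref{eq:twodim} and the union bound over the first $\sqrt k\,2^{t+1-x}$ codewords,
\[
\Prob{K_k<-x,\ t\le T_k<t+1}\le2C\,2^{-x}\sqrt k/g_k .
\]
Sum over $t$ as in \eqref{eq:tail}; a single interval suffices if $\mathcal V(d)=0$. This gives $\Prob{K_k<-x,\ |T_k-kR(d)|\le\delta k/2}=O(2^{-2x/3})$. The event $|T_k-kR(d)|>\delta k/2$ has exponentially small probability, and $K_k\ge-O(k)$ always. Hence $\E{\max(-K_k,0)}=O(1)$ uniformly over lists. The lower bound follows from \eqref{eq:cut} and \eqref{eq:oneshot}.

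\end{document}
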